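\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Who Gets Served First?\\ Price Competition in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When firms with limited supply compete in prices, equilibrium depends on how the cheaper firms ration their customers. This paper shows that the competitive limit does not. If demand and supply are continuous, all mixed equilibria converge to the competitive outcome, for every rationing rule and for heterogeneous convex costs. If excess supply is Lipschitz and the market is $n$ times the size of the largest firm, the welfare loss per unit of output is $O(\ln n/n)$, and this rate is attained. With competitive margins bounded away from zero, the exact worst-case rate is $\sqrt{\ln n}/n$ when buyers form a fixed queue, and $1/n$ under proportional rationing. The same upper bounds hold when small firms first choose their capacities.
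\end{abstract}

\section{Introduction}\label{sec:intro}

Hotels, airlines, and ticket sellers post prices for a limited stock. When the cheapest seller runs out, some of its would-be customers move on to dearer sellers. The demand that these sellers face depends on which customers the cheap one happened to serve. A model of price competition with limited supply, in the tradition of Bertrand and \citet{edgeworth}, must therefore specify a \emph{rationing rule}. The literature works mostly with two. The efficient rule serves the highest valuations first, and the proportional rule serves a random sample. The choice is hard to justify, and it matters. \citet{ks} derive the Cournot outcome from capacity choice followed by price competition under the efficient rule, and \citet{dd} show that this conclusion fails under other rules.

Does the choice also matter for the more basic prediction that many small price-setting firms behave competitively? \citet{ah86} prove that mixed equilibria converge to the competitive outcome under the proportional rule, and \citet{vives86} does so under the efficient rule. Both take capacities as given and assume a common constant marginal cost. To my knowledge, three questions have remained open. Do mixed equilibria converge under general rules and general costs? How fast do they converge, even under the proportional rule? And does convergence survive, whatever the rule, when firms choose their capacities? This paper answers the first two, and answers the third for firms of bounded size.

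An example shows that the first question has real content. There are $n$ firms, where $n$ is a multiple of three, and each can supply one unit at no cost. A mass $2n/3$ of buyers value the good at $1$, and a mass $n/3$ value it at $2$. The market clears at a price of $1$, and competitive welfare is $4n/3$. If high valuations are served first, it is an equilibrium for every firm to charge $1$.

Suppose instead that firms do not know who will show up first: with equal probability, buyers arrive in decreasing or in increasing order of valuation. Let two thirds of the firms charge $1$ and the rest charge $2$. When the low valuations come first, they exhaust the cheap stock, and the expensive firms sell out. When the high valuations come first, the expensive firms sell nothing. Every firm expects to earn $1$. No deviation does better, because any price above $1$ finds a buyer with probability at most one half. In this equilibrium, an eighth of competitive welfare is lost, however many firms there are.

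The example relies on a jump in demand: a tiny price increase drives away two thirds of the buyers. The main result is that, without such jumps, no rationing rule can prevent convergence. The reason is that two firms discipline the whole market. The firm with the highest price must sometimes make a sale. This forces the lowest price to come within one firm's capacity of clearing the market. The firm with the lowest price must not want to raise it. But each rival that charges a high price withdraws its supply from the bottom of the market and leaves the cheap sellers oversubscribed. If even a few rivals do so, a price increase of order $1/n$ is safe, no matter how buyers are rationed. The event that almost no rival charges a high price must therefore have probability at least of order $1/n$. Because firms randomize independently, only $O(\ln n)$ units of supply can be expensive on average.

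This argument bounds the welfare loss per unit of output by $O(\ln n/n)$. The logarithm cannot be removed: it appears with linear demand and the rule in the example. It shrinks to $\sqrt{\ln n}$ when buyers form a fixed queue. It disappears when the queue is \emph{descending}, meaning that low valuations are weakly more common toward the back, as they are under both standard rules. Table~\ref{tab} collects the rates. Each entry is an upper bound together with a matching example.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
Rationing rules & Lipschitz excess supply & Arbitrary demand\\
\hline
Descending queues & $1/n$ & $1/n$\\
All queues & $\sqrt{\ln n}/n$ & $1/\sqrt n$\\
All rules & $\ln n/n$ & no convergence\\
\hline
\end{tabular}
\caption{Order of the worst-case welfare loss per unit of competitive output, when competitive profit per unit of capacity is bounded away from zero.}\label{tab}
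\end{table}

I then let firms choose capacities before prices, allowing for fixed costs and any number of potential entrants. Every subgame perfect equilibrium is approximately efficient, at the rates in the Lipschitz column. Thus the rationing rule can overturn the Cournot outcome, but with small firms it cannot overturn the competitive limit.

\subsection*{Related Literature:} The closest papers are \citet{ah86,ah89} and \citet{vives86}. Allen and Hellwig establish convergence in distribution under proportional rationing, even though monopoly prices remain in the support. They allow non-monotone demand, which I do not. Under efficient rationing, Vives shows that the whole support of the symmetric equilibrium shrinks to the competitive price; see also \citet[Chapter 5]{vives99}. That equilibrium can be computed, and I claim no novelty for the rate in that case. Other routes to the competitive limit use approximate equilibria \citep{dixon87}, iterated dominance \citep{borgers}, or versions of the game that have pure equilibria \citep{rc}. Exact equilibria with many asymmetric firms have been characterized only in special cases \citep{hirata,dfs}, and my argument needs no characterization.

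Examining the two ends of the price support is a standard device \citep{ks,op,ah86}. The new step is to turn the incentive at the lower end into a probability bound that holds for every rule, and to combine it with concentration inequalities \citep{blm00,blm13}. On capacity choice, \citet{bw} extend the Kreps--Scheinkman model to oligopoly, and \citet{novshek} obtains the competitive limit for small Cournot firms. My argument for the capacity stage sums deviations to an efficient profile, as in work on the price of anarchy \citep{roughgarden,feldman}.

Section~\ref{sec:model} sets up the game, and Section~\ref{sec:eq} derives restrictions common to all equilibria. Section~\ref{sec:main} gives the rates, Section~\ref{sec:ext} adds capacity choice, and Section~\ref{sec:conc} records what remains open. The proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection*{Setup:} A continuum of buyers of finite mass each want one unit of a good. Valuations lie in $[0,1]$, and $D(p)$ is the mass of buyers with valuation at least $p$. There are finitely many firms. Firm $i$ has capacity $k_i\in(0,1]$ and produces to order. Its cost $C_i$ is continuous, convex, and nondecreasing on $[0,k_i]$, with $C_i(0)=0$. Let
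\[
\pi_i(p)\coloneqq\max_{0\le q\le k_i}\{pq-C_i(q)\},
\]
and let $S_i(p)$ be the largest maximizer. Aggregate supply is $S\coloneqq\sum_iS_i$, and excess supply is $Z\coloneqq S-D$.

I assume that there is a competitive price $p^*>0$, at which
\[
n\coloneqq S(p^*)=D(p^*)>0,
\]
and that each firm's maximizer is unique at every $p\ge p^*$. Uniqueness holds if costs are strictly convex, or if marginal costs are constant and below $p^*$. Write $q_i^*\coloneqq S_i(p^*)$. Since capacities are at most one, $n$ measures the size of the market relative to a firm.

\subsection*{Timing:} Firms simultaneously and independently post prices $p_i\ge0$, and firm $i$ offers $S_i(p_i)$ units. Trade then proceeds through the posted prices from the lowest to the highest. The \emph{residual demand} at a price $p$ is the mass of buyers with valuation at least $p$ who were not served at lower prices. The quantity traded at $p$ is the smaller of this residual demand and the quantity offered at $p$.

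A \emph{rationing rule} decides which of the willing buyers are served at $p$, and how sales are divided among the firms that charge $p$. These decisions may be any measurable function of a random state, drawn independently of prices, and of the identities and prices of the firms that charge at most $p$. If firm $i$ sells $s_i$, it earns $p_is_i-C_i(s_i)$. It \emph{sells out} if $s_i=S_i(p_i)$.

An \emph{equilibrium} is a Nash equilibrium in possibly mixed strategies. The upper bounds below apply to every equilibrium. For existence under standard rules, see \citet{dixon84}, \citet{dm}, and \citet{maskin}. I prove existence in the examples that establish the lower bounds.

I measure distance from perfect competition in two ways. Let $W$ be the total valuation of the buyers served, less production costs, and let $W^*$ be its competitive, and hence maximal, value. Define
\[
L\coloneqq W^*-\E W,\qquad M\coloneqq\E\sum_iq_i^*\,(p_i-p^*).
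\]
Then $L/n$ is the welfare loss per unit of competitive output, and $M/n$ is the average markup of posted prices over $p^*$.

\section{Equilibrium}\label{sec:eq}

Let $A(z)$ be the quantity offered at prices up to $z$. If some firm fails to sell out, every buyer willing to pay its price is served at that price or a lower one. Hence, under every rule:
\begin{enumerate}[(F1)]
\item Sales at prices up to $z$ are at least $\min\{A(z),D(z)\}$.
\item Firm $i$ sells out if $A(p_i)\le D(p_i)$.
\item If a firm sells anything, all strictly cheaper firms sell out.
\end{enumerate}
These facts, together with the possibility of undercutting a tie, restrict equilibrium sharply. Let
\[
B(z)\coloneqq\sum_iq_i^*\,\mathbf 1\{p_i>z\}
\]
be the competitive output of the firms that charge more than $z$.

\begin{proposition}\label{p:eq}
Fix any rationing rule and any equilibrium, and let $p_0\coloneqq\inf\{z:\Pr(A(z)>0)>0\}$. Then:
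\begin{enumerate}[$(a)$]
\item Each firm $i$ earns at least $\pi_i(p^*)$ in expectation, and $p^*\le p_0\le1$.
\item $Z(p_0)\le1$.
\item For every $z>p_0$,
\[
\E B(z)\le1+2Z(z)+2\ln\frac z{z-p_0}.
\]
\end{enumerate}
\end{proposition}

The price $p_0$ is the floor of the market. Part $(b)$ says that excess supply at the floor is at most the capacity of one firm. Otherwise, the most expensive profitable firm could never sell.

Part $(c)$ says that little supply is priced much above the floor. A firm at the floor that moves to $z$ raises its profit by a factor of at least $z/p_0$ whenever it still sells out. It must therefore fail to sell out with probability at least $1-p_0/z$. By (F2), failure requires that the rivals priced above $z$ withhold less than $Z(z)$. The amount they withhold is a sum of independent terms, and such a sum is exponentially unlikely to fall far below its mean.

\section{Main Results}\label{sec:main}

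I first allow every rationing rule, and then ask how much is gained when buyers are served in a fixed order.

\subsection{Arbitrary Rationing.} Let
\[
\omega(h)\coloneqq\sup_{p^*\le p\le1}\{Z(p+h)-Z(p)\}.
\]
Call the market \emph{$\lambda$-smooth} if $Z$ has Lipschitz constant $\lambda n$ on $[p^*,\infty)$. Replicating the buyers and firms leaves $\lambda$ unchanged.

\begin{proposition}\label{p:all}
For every rationing rule, every equilibrium, and every $h>0$,
\begin{align*}
L&\le4+3\omega(h)+2\ln(1+1/h),\\
M&\le n(p_0-p^*+h)+3+2\omega(h)+2\ln(1+1/h).
\end{align*}
In particular, a $\lambda$-smooth market has $L\le7+2\ln(1+\lambda n)$.
\end{proposition}

The bound does not depend on the number of firms, on how unequal they are, or on how many of them are barely profitable. Prices converge at the same rate as welfare if excess supply responds to price. Indeed, if $Z(p)\ge\gamma n(p-p^*)$ on $[p^*,1]$, then Proposition~\ref{p:eq}$(b)$ gives $n(p_0-p^*)\le1/\gamma$, so a $\lambda$-smooth market has $M/n=O(\ln n/n)$. For convergence alone, continuity is enough.

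\begin{corollary}\label{c:limit}
Replicate the buyers and firms of a market with continuous demand. Then $L/n\to0$, uniformly over rationing rules and equilibria. If $Z(p)>0$ for all $p>p^*$, then $M/n\to0$ uniformly as well.
\end{corollary}

The example in the introduction shows that continuity cannot be dropped. The next result keeps the rule from that example and makes demand linear.

\begin{proposition}\label{p:log}
Let $n\ge2$ firms have unit capacities and zero costs, and let $D(p)=\frac43n(1-p)$ on $[0,1]$. With equal probability, buyers are served in decreasing or in increasing order of valuation, and tied firms share sales equally. A symmetric equilibrium exists, and along every sequence of symmetric equilibria,
\[
\liminf_{n\to\infty}\frac L{\ln n}\ge\frac18.
\]
\end{proposition}

In these equilibria, most firms charge almost exactly $p^*$, while a few gamble that the low valuations will arrive first. The expected number of gamblers must be of order $\ln n$. With fewer, a firm priced just above $p^*$ would too often find itself the most expensive in the market.

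\subsection{Rationing by a Queue.} A rule is a \emph{queue} if each buyer has a fixed arrival time, the distribution of arrival times is atomless, and the earliest of the remaining willing buyers are served at each price. Equivalently, each arriving buyer purchases at the lowest price at which stock remains, if she is willing to pay it. The joint distribution of arrival times and valuations is arbitrary, but it does not depend on prices or on the random state.

Only buyers with valuation at least $p^*$ trade in equilibrium. Index their positions by $r\in[0,n]$, the mass of such buyers who arrive later. Let $H_r(p)$ be the share of those at position $r$ whose valuation is below $p$. The queue is \emph{descending} if $H_r(p)$ is nonincreasing in $r$ for every $p\ge p^*$. The efficient rule is a descending queue, with $H_r(p)=\mathbf 1\{r<n-D(p)\}$. So is the proportional rule, with $H_r(p)=1-D(p)/n$.

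Say that the market has \emph{margin} $\alpha>0$ if $\pi_i(p^*)\ge\alpha k_i$ for every firm. With zero costs, one can take $\alpha=p^*$. Let $U\coloneqq\sum_i(S_i(p_i)-s_i)$ be the quantity offered but not sold.

\begin{proposition}\label{p:queue}
Suppose that the rule is a queue and the market has margin $\alpha$. In every equilibrium, $L\le\E U$ and $M\le n(p_0-p^*)+11+2\,\E U$. Moreover:
\begin{enumerate}[$(a)$]
\item If the queue is descending, then $\E U\le4+4\ln(1/\alpha)$.
\item If the market is $\lambda$-smooth, then $\E U\le2+\alpha^{-1}\sqrt{5+2\ln(1+\lambda n)}$.
\item In all cases, $\E U\le1+\alpha^{-1}\sqrt n$.
\end{enumerate}
\end{proposition}

The most expensive firm must sell with probability at least $\alpha$, and it sells only when its rivals sell out. Hence $U\le1$ with probability at least $\alpha$. In a queue, no firm can move $U$ by more than its own capacity, so the mean of $U$ cannot be much larger than its fluctuations. These are of order $\sqrt n$ in general. In a smooth market, only the $O(\ln n)$ units priced away from the floor contribute to them. In a descending queue, the fluctuations are bounded in terms of the mean itself, which forces both to be bounded.

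None of the three rates can be improved.

\begin{proposition}\label{p:sharp}
Consider $n$ firms with unit capacities and zero costs.
\begin{enumerate}[$(a)$]
\item Let $D=nd$, where $d$ is fixed, continuous, and strictly decreasing on $[0,1]$, with $d(1)=0$ and $d(p^*)=1$. Suppose that $\hat p\,d(\hat p)>p^*$ for some $\hat p>p^*$. Under proportional rationing, equilibria exist, and $\liminf_nL>0$ along every sequence of equilibria.
\item There is $c_0>0$ such that, for every large $n$, some $8$-smooth market with margin $1/16$ has a queue and an equilibrium with $L\ge c_0\sqrt{\ln n}$.
\item Without the smoothness requirement, the same holds with $L\ge c_0\sqrt n$.
\end{enumerate}
\end{proposition}

If the price $\hat p$ in part $(a)$ does not exist, it is an equilibrium for all firms to charge $p^*$. Thus, with identical firms and downward-sloping demand, the Allen--Hellwig model has only two cases. Either the competitive outcome is an exact equilibrium, or every equilibrium loses a fraction of welfare of order exactly $1/n$.

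\section{Extension: Choosing Capacity}\label{sec:ext}

Now suppose that firms build capacity before they set prices. Demand is $D=nd$, where $n\ge2$ is a scale parameter, $d(1)=0$, and, for some $\lambda\ge\gamma>0$,
\[
\gamma(p'-p)\le d(p)-d(p')\le\lambda(p'-p)\qquad\text{for all }0\le p\le p'\le1.
\]
There is any finite number of potential entrants. Firm $i$ chooses $k_i$ from a subset of $[0,1]$ that contains zero, and pays $I_i(k_i)$. I assume only that $I_i(0)=0$ and $I_i(k)\ge ck$ for some $c\in(0,1)$. Fixed costs and indivisibilities are allowed, and firms may randomize independently. Capacities are then observed, and firms play the price game with zero production costs. The rationing rule may depend on the capacities. Welfare is measured net of investment costs, and the first best is its supremum over capacities and allocations.

\begin{proposition}\label{p:cap}
There is a constant $C$, depending only on $c$, $\gamma$, and $\lambda$, such that expected welfare in every subgame perfect equilibrium is within $C\ln n$ of the first best. If the rule in every subgame is a queue, the bound improves to $C\sqrt{\ln n}$. If it is a descending queue, as under efficient or proportional rationing, the bound improves to $C$.
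\end{proposition}

The price subgames may have many equilibria, and a change in capacity may trigger a switch among them. The result is unaffected because a firm can always charge the price that clears total capacity, at which it sells out. It can therefore secure its Cournot payoff from any capacity it chooses. Buyers, in turn, obtain nearly their market-clearing surplus in every subgame. These two guarantees add up to nearly the first best.

\section{Conclusion}\label{sec:conc}

With continuous demand, price competition among small firms approaches perfect competition however buyers are rationed. In smooth markets, the rule changes the worst-case speed of convergence by at most a logarithmic factor. When demand jumps, the rule matters much more: an unfavorable queue slows convergence to $1/\sqrt n$, and uncertainty about the queue can stop it.

Some questions remain. The markets in Proposition~\ref{p:sharp}$(b)$ and $(c)$ vary with $n$, so those two lower bounds are worst-case statements. Proposition~\ref{p:cap} bounds the size of a firm, and so does not rule out a dominant firm when capacity has constant returns at every scale. Finally, I have taken demand to be known when prices are set. Extending the rates to uncertain demand would require a different competitive benchmark.

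\appendix
\section{Appendix}

\subsection{Preliminaries.} I use two published inequalities. Let $X_1,X_2,\dots$ be finitely many independent random variables, and let $f$ be a bounded function of them. For each $j$, let $f_j$ be a bounded function of all the variables except $X_j$. The Efron--Stein inequality \citep[Theorem 3.1]{blm13} gives
\begin{equation}\label{e:es}
\Var f\le\sum_j\E(f-f_j)^2.
\end{equation}
Call $f\ge0$ \emph{self-bounding} if the $f_j$ can be chosen so that $0\le f-f_j\le1$ and $\sum_j(f-f_j)\le f$. A sum of independent $[0,1]$-valued variables is an example. For self-bounding $f$ and $0<t\le\E f$,
\begin{equation}\label{e:sb}
\Pr(f\le\E f-t)\le\exp\big(-t^2/(2\E f)\big);
\end{equation}
see \citet{blm00} or \citet[Theorem 6.12]{blm13}. Since $(\E f-a)^2/\E f\ge\E f-2a$, it follows that, for $a\ge0$ and $\varepsilon>0$,
\begin{equation}\label{e:mean}
\Pr(f\le a)\ge\varepsilon\quad\Longrightarrow\quad\E f\le2a+2\ln(1/\varepsilon).
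\end{equation}

I also use some elementary facts about firms. The map $q\mapsto pq-C_i(q)$ is concave, vanishes at zero, and is nondecreasing on $[0,S_i(p)]$, strictly so if $p\ge p^*$. Realized profit at price $p$ therefore lies in $[0,\pi_i(p)]$, and it is positive if $s_i>0$ and $\pi_i(p)>0$. The function $S_i$ is nondecreasing. At each $p\ge p^*$, uniqueness of the maximizer implies that $S_i$ is continuous, and that $S_i(p)>0$ if and only if $\pi_i(p)>0$. Finally, $\pi_i$ is continuous and convex with $\pi_i(0)=0$, so
\begin{equation}\label{e:ratio}
\pi_i(p)\le(p/z)\,\pi_i(z)\qquad\text{for }0\le p<z.
\end{equation}

The first lemma bounds losses by the \emph{shortfall} $\Delta\coloneqq\sum_j(q_j^*-s_j)^+$.

\begin{lemma}\label{l:acc}
Suppose that every firm with $q_j^*>0$ charges at least $p^*$. Then $W^*-W\le\Delta\le U$, and consumer surplus falls short of its competitive value by at most $\Delta+\sum_jq_j^*(p_j-p^*)$. With zero costs, $W^*-W\ge p^*U$.
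\end{lemma}

\begin{proof}
Every firm offers at least $q_j^*$, so $\Delta\le U$. Nothing is offered below $p^*$, so all buyers served have valuation at least $p^*$. Let $Y$ be the mass of buyers with valuation at least $p^*$ who are not served, and let $X\coloneqq\sum_j(s_j-q_j^*)^+$. Then $Y=n-\sum_js_j=\Delta-X$. Valuing all trades at $p^*$ gives
\[
W^*-W\le(1-p^*)Y+\sum_j\big[p^*(q_j^*-s_j)-C_j(q_j^*)+C_j(s_j)\big].
\]
If $s_j\le q_j^*$, the bracket is at most $p^*(q_j^*-s_j)$. If $s_j>q_j^*$, then $p_j\le1$ and $C_j(s_j)-C_j(q_j^*)\le p_j(s_j-q_j^*)$, so the bracket is at most $(1-p^*)(s_j-q_j^*)$. Hence $W^*-W\le(1-p^*)(Y+X)+p^*\Delta=\Delta$.

Consumers lose at most $(1-p^*)Y+\sum_js_j(p_j-p^*)$, which is at most $(1-p^*)(Y+X)+\sum_jq_j^*(p_j-p^*)$. With zero costs, $Y=U$, and $W^*-W$ is the total valuation of these $Y$ buyers.
\end{proof}

The second lemma concerns a fixed queue. A \emph{stock} is a finite list of quantities offered at prices of at least $p^*$. Let $T$ be its total size, $V(v)$ the quantity priced strictly above $v$, and $U$ the quantity left unsold.

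\begin{lemma}\label{l:comp}
Consider two stocks, and let $a,e\ge0$. Suppose that $T\le T'+a$, and that $V(v)\le V'(v)+a$ at the valuation $v$ of every buyer outside a set of mass $e$. Then $U\le U'+a+e$.
\end{lemma}

\begin{proof}
Let $x(r)$ be the stock remaining at position $r$. It is continuous, with $x(n)=T$ and $x(0)=U$. The remaining units are the most expensive ones, so a buyer at $r$ with valuation $v$ purchases if and only if $x(r)>V(v)$. Let $r_0$ be the smallest $r$ with $x(r)\le x'(r)+a$. At any $r<r_0$, a buyer outside the exceptional set who purchases from the primed stock also purchases from the other, since $x(r)>x'(r)+a>V'(v)+a\ge V(v)$. Hence $x(0)-x'(0)\le x(r_0)-x'(r_0)+e\le a+e$.
\end{proof}

For price profiles with all prices at least $p^*$, the lemma has three consequences.
\begin{enumerate}[(Q1)]
\item Adding firm $j$, or raising its price, increases $U$ by an amount in $[0,k_j]$. This is because $T$ and each $V(v)$ increase by such an amount.
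\item If all prices are at least $y$, where $p^*\le y\le z$, then raising every price below $z$ to $z$ increases $U$ by at most $Z(z)-Z(y)$. To see this, take $a=S(z)-S(y)$ and treat the valuations in $[y,z)$ as exceptional.
\item With zero costs and continuous demand, $U$ is continuous in prices. To see this, take $a=0$ and treat the valuations between any firm's old and new prices as exceptional.
\end{enumerate}

\subsection{Proofs.} Throughout, $\Pi_j$ is firm $j$'s expected equilibrium profit, and $B_{-i}(z)$ is $B(z)$ without the term of firm $i$.

\begin{proof}[Proof of Proposition~\ref{p:eq}]
\emph{Step 1: The floor.} Since $A(p^*)\le S(p^*)=D(p^*)$, a firm that charges $p^*$ sells out by (F2). Thus $\Pi_j\ge\pi_j(p^*)$. If $q_j^*>0$, this profit is positive, and \eqref{e:ratio} shows that $j$ never charges less than $p^*$. If $q_j^*=0$, then $j$ offers nothing below $p^*$. Hence $p_0\ge p^*$. Some firm earns a positive profit, and almost surely all sales occur at prices of at least $p_0$. So $D(p_0)>0$ and $p_0\le1$. This proves $(a)$.

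\emph{Step 2: Ties.} Fix any strategies for the rivals of firm $j$. Suppose that $j$ charges a price $b>0$ at which its maximizer is unique. Let $\rho$ be the residual demand at $b$, and let $q\coloneqq\min\{S_j(b),\rho\}$, so that $s_j\le q$.

Suppose that $j$ charges $b-\varepsilon$ instead. With probability tending to one as $\varepsilon\downarrow0$, no rival's price lies in $[b-\varepsilon,b)$. On that event, trade at lower prices is unchanged, and $j$ sells at least $\min\{S_j(b-\varepsilon),\rho\}$, which tends to $q$. The lower limit of its payoff is therefore at least $\E[bq-C_j(q)]$. This is at least the payoff from $b$, and it is strictly greater unless $s_j=q$ almost surely. Consequently, if $j$'s equilibrium strategy has an atom at $b\ge p_0$, then
\begin{equation}\label{e:tie}
s_j=\min\{S_j(b),\rho\}\quad\text{almost surely on }\{p_j=b\}.
\end{equation}

\emph{Step 3: The most expensive firm.} Let $J\coloneqq\{j:\Pi_j>0\}$. Firms in $J$ almost surely charge prices in $[p_0,1]$. Every firm with $S_j(p_0)>0$ belongs to $J$: at a price $p$ slightly below $p_0$, it has $\pi_j(p)>0$ and sells $\min\{S_j(p),D(p)\}>0$. In particular, $J$ is nonempty.

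For $t\in J$, let $\theta_t(p)$ be the probability that, when $t$ charges $p$, all other firms in $J$ charge at most $p$ and sell out. I claim that, for some $t\in J$,
\begin{equation}\label{e:top}
\sup_{p\ge p_0}\theta_t(p)\ge\Pi_t/k_t.
\end{equation}
Realized profit is at most $k_t$, so $t$ sells with probability at least $\Pi_t/k_t$ at any best response. Let $b$ be the highest price in the support of any firm in $J$.

If no firm in $J$ has an atom at $b$, choose $t\in J$ with best responses $p\ge p_0$ that tend to $b$. The probability that another firm in $J$ charges $p$ or more tends to zero, so (F3) gives \eqref{e:top}. If some $t\in J$ has an atom at $b$, consider the event that $p_t=b$ and $s_t>0$. Cheaper firms sell out by (F3). Any other $j\in J$ that charges $b$ has $s_j\le\rho-s_t<\rho$, so it almost surely sells out by \eqref{e:tie}. Again \eqref{e:top} holds.

Thus, with positive probability, all firms in $J\setminus\{t\}$ sell out at a profile in which nothing is offered below $p_0$. It follows that
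\[
S(p_0)-1\le\sum_{j\in J\setminus\{t\}}S_j(p_0)\le D(p_0),
\]
which proves $(b)$.

\emph{Step 4: The cheapest firm.} By the definition of $p_0$, some firm $i$ has best responses $p\ge p_0$, arbitrarily close or equal to $p_0$, with $S_i(p)>0$. Hence $\Pi_i\le\pi_i(p_0)$, and $\pi_i(z)>0$ for all $z>p_0$. Charging $z$ yields at least $\pi_i(z)$ times the probability of selling out. By \eqref{e:ratio},
\begin{equation}\label{e:bottom}
\Pr(i\text{ does not sell out when it charges }z)\ge1-p_0/z\qquad\text{for all }z>p_0.
\end{equation}
When $i$ charges $z$, we have $A(z)\le S(z)-B_{-i}(z)$. By (F2), it fails to sell out only if $B_{-i}(z)<Z(z)$. Apply \eqref{e:mean} to the independent sum $B_{-i}(z)$, with $a=Z(z)$ and $\varepsilon=1-p_0/z$. Since $B(z)\le1+B_{-i}(z)$, part $(c)$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:all}]
Let $z=p_0+h$. Proposition~\ref{p:eq} gives $0\le Z(z)\le1+\omega(h)$ and
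\begin{equation}\label{e:B}
\E B(z)\le3+2\omega(h)+2\ln(1+1/h).
\end{equation}
Firms priced above $z$ contribute at most $B(z)$ to $\Delta$. The others contribute at most their unsold stock, which by (F1) is at most $(A(z)-D(z))^+\le Z(z)$. Thus
\begin{equation}\label{e:Delta}
\E\Delta\le4+3\omega(h)+2\ln(1+1/h),
\end{equation}
and Lemma~\ref{l:acc} gives the bound on $L$. Firms with $q_j^*>0$ charge at most $1$, so $M\le n(z-p^*)+\E B(z)$. For the last claim, take $h=1/(\lambda n)$, for which $\omega(h)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:limit}]
The function $Z/n$ is unchanged by replication and is uniformly continuous on $[p^*,2]$. Divide the bounds in Proposition~\ref{p:all} by $n$, let $n\to\infty$, and then let $h\to0$. Under the additional hypothesis, $Z(p_0)/n\le1/n$ implies that $p_0\to p^*$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:log}]
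Here $p^*=1/4$, and $Z(p)=\frac43n(p-\frac14)$ on $[p^*,1]$.

\emph{Existence.} I use the approximation method of \citet{dm}. Take symmetric equilibria of the games on finite grids that contain $p^*$ and become dense in $[p^*,1]$. Along a subsequence, the strategies converge weakly to some $\mu$. Under either order of service, the unsold units are the $U$ most expensive ones. By (Q3), total revenue is continuous in prices, and a firm's revenue is continuous wherever its price is not tied. The common equilibrium payoff therefore converges to the payoff $\Pi$ that each firm earns when all play $\mu$, and $\Pi\ge p^*$.

A price in $[p^*,1]$ that is not an atom of $\mu$ earns at most $\Pi$ against $\mu$, as one sees by approximating it with grid points. The same holds for an atom above $p^*$, because slightly lower prices do at least as well in the limit, by Step 2 above. Prices outside $(p^*,1]$ earn at most $p^*$. So $\mu$ is an equilibrium.

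\emph{A gap in the support.} Fix any symmetric equilibrium, with profit $\Pi\ge1/4$, and let $n$ be large. Put $z=p_0+3/(4n)$ and $\beta=5+2\ln(1+4n/3)$. Then $Z(z)\le2$, and by \eqref{e:B} the expected number of firms above $z$ is at most $\beta$. Define $z_1>z$ by $Z(z_1)=4\beta+1$. For large $n$, we have $z_1<2/5$.

Under the decreasing order, a firm charging $p\in[z_1,1]$ sells only if more than $Z(p)-1$ rivals charge at least $p$. By Markov's inequality, this has probability at most
\begin{equation}\label{e:markov}
\beta/(Z(p)-1)\le1/4.
\end{equation}
Its expected sales are then at most $5/8$, so prices in $[z_1,2/5)$ earn less than $1/4$ and are not used. Call a firm \emph{expensive} if it charges at least $2/5$, and let $\eta\le\beta/n$ be the probability of this. Let $b$ be the highest point of the support in $[1/4,z_1]$.

\emph{The price $b$ exceeds $1/4$.} Otherwise, every firm that is not expensive charges $1/4$, and $\Pi=1/4$. Let a firm deviate to $3/4$, and let $R$ be the number of its expensive rivals. Under the increasing order, the willing buyers left after trade at $1/4$ are the mass $R+1$ with the highest valuations. If $R+1\le D(3/4)=n/3$, the deviator sells out. This inequality holds with probability tending to one, so the deviation earns at least $3/8-o(1)$, a contradiction.

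\emph{The number of expensive firms.} There is no atom at $b$. If there were, then with positive probability all firms would charge $b$ and sell $D(b)/n<\min\{1,D(b)\}$, contrary to \eqref{e:tie}. Take best responses $p\uparrow b$. With probability tending to $(1-\eta)^{n-1}$, all rivals are cheaper than $p$. The firm then sells $(1-Z(p))^+$ under the decreasing order. Hence
\[
\tfrac14\le\Pi\le b-\tfrac b2(1-\eta)^{n-1}\min\{1,Z(b)\}.
\]
Since $b-\frac14=3Z(b)/(4n)>0$, this gives
\[
(1-\eta)^{n-1}\le\frac{6\max\{1,Z(b)\}}n\le\frac{6(4\beta+1)}n.
\]
As $\eta\to0$, it follows that $n\eta\ge(1-o(1))\ln n$. Because $Z(2/5)=n/5$, the bound in \eqref{e:markov} shows that an expensive firm sells with vanishing probability under the decreasing order. Thus $\E U\ge(\frac12-o(1))\ln n$, and $L\ge\E U/4$ by Lemma~\ref{l:acc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:queue}]
Lemma~\ref{l:acc} gives $L\le\E U$. Every firm has $\Pi_j\ge\alpha k_j>0$, so all prices lie in $[p_0,1]$ almost surely. Take the firm $t$ in \eqref{e:top}. If its rivals all charge weakly less than $t$ and sell out, they would also sell out in its absence. Thus, with probability at least $\alpha$, the rivals' prices are such that nothing would be unsold without $t$. By (Q1),
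\begin{equation}\label{e:alpha}
\Pr(U\le1)\ge\alpha.
\end{equation}

\emph{Part $(a)$.} Set $H_r=0$ for $r>n$. Let $\psi(r)$ be the lowest price among the $r$ most expensive units offered, with $\psi(r)=p^*$ when $r$ exceeds the total stock $T$. Then $\psi$ is nonincreasing. Define
\[
\Phi\coloneqq\int_0^\infty H_r(\psi(r))\,dr,\qquad f\coloneqq T-n+\Phi.
\]
I show that $f$ is comparable to $U$ and that $f/2$ is self-bounding.

Let $x(r)$ be the stock remaining at position $r$. Since $T\ge n$ and each buyer takes at most one unit, $r\le x(r)\le r+U$. The mass of buyers with valuation at least $p^*$ who are not served is $Y=\int_0^nH_r(\psi(x(r)))\,dr$, and $U=T-n+Y$. The lower bound on $x$ gives $Y\le\Phi$. The upper bound on $x$ and the descending property give
\[
Y\ge\int_0^\infty H_r(\psi(r+U))\,dr\ge\int_0^\infty H_{r+U}(\psi(r+U))\,dr\ge\Phi-U.
\]
Therefore $U\le f\le2U$.

Order the firms by decreasing price, breaking ties by index, and let $R_j$ be the stock of the firms ahead of $j$. Then $f=\sum_jw_j$, where
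\[
w_j\coloneqq S_j(p_j)-q_j^*+\int_{R_j}^{R_j+S_j(p_j)}H_r(p_j)\,dr\in[0,2].
\]
Let $f_j$ be the same sum computed with firm $j$ deleted. Deleting $j$ removes the nonnegative term $S_j(p_j)-q_j^*$ and weakly lowers $\psi$, so $f_j\le f$. It also weakly lowers every other $R_l$, which weakly raises $w_l$ because the queue is descending. So $f-f_j\le w_j$, and $f/2$ is self-bounding. By \eqref{e:alpha}, $\Pr(f/2\le1)\ge\alpha$. Now \eqref{e:mean} gives $\E U\le\E f\le4+4\ln(1/\alpha)$.

\emph{Parts $(b)$ and $(c)$.} Fix $z\ge p_0$, and let $\tilde U$ be the unsold stock at the prices $\max\{p_j,z\}$. By (Q1) and (Q2),
\[
U\le\tilde U\le U+Z(z)-Z(p_0).
\]
Let $\tilde U_j$ be $\tilde U$ with firm $j$'s price replaced by $z$. By (Q1), $0\le\tilde U-\tilde U_j\le k_j\mathbf 1\{p_j>z\}$. Since $q_j^*\ge\pi_j(p^*)\ge\alpha k_j\ge\alpha k_j^2$, inequality \eqref{e:es} gives $\Var\tilde U\le\E B(z)/\alpha$. By \eqref{e:alpha}, $\tilde U\le1+Z(z)-Z(p_0)$ with probability at least $\alpha$. Chebyshev's inequality then yields
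\[
\E U\le\E\tilde U\le1+Z(z)-Z(p_0)+\alpha^{-1}\sqrt{\E B(z)}.
\]
For $(b)$, take $z=p_0+1/(\lambda n)$ and use \eqref{e:B}. For $(c)$, take $z=p_0$ and use $B(z)\le n$.

\emph{The markup.} Take the firm $i$ in \eqref{e:bottom}, and let $m(z)\coloneqq\E B_{-i}(z)$ for $z\in(p_0,1]$. If $i$ charges $z$ and does not sell out, all stock priced above $z$ is unsold. By (Q1), the deviation changes unsold stock by at most one. So this event implies $B_{-i}(z)\le U+1$, where $U$ is evaluated at the equilibrium prices. If $m(z)\ge y>0$, then \eqref{e:bottom} and \eqref{e:sb} give
\begin{align*}
z-p_0&\le\Pr\big(B_{-i}(z)\le m(z)/2\big)+\Pr\big(U+1\ge m(z)/2\big)\\
&\le e^{-y/8}+\Pr(2U+2\ge y).
\end{align*}
The last expression thus bounds the length of the set $\{z:m(z)\ge y\}$. Integrating over $y$ gives $\int_{p_0}^1m(z)\,dz\le10+2\,\E U$. Finally,
\[
M=n(p_0-p^*)+\int_{p_0}^1\E B(z)\,dz\le n(p_0-p^*)+11+2\,\E U.\qedhere
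\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
By Lemma~\ref{l:acc}, it suffices to bound $\E U$ from below.

\emph{Part $(a)$.} The existence argument for Proposition~\ref{p:log} applies unchanged. Fix any equilibrium. Selling $s_j>0$ units at price $p_j$ uses up a length $s_j/d(p_j)$ of the queue, and these lengths sum to at most $n$. Let
\[
\Gamma\coloneqq\sum_{j:\,p_j\le\hat p}\Big(\frac1{d(p_j)}-1\Big)\ge0.
\]
Since $U=\sum_j(1-s_j)$,
\[
U\ge\sum_{j:\,p_j\le\hat p}s_j\Big(\frac1{d(p_j)}-1\Big)\ge\Gamma-U\Big(\frac1{d(\hat p)}-1\Big),
\]
so $d(\hat p)\Gamma\le U$. The firm $i$ in \eqref{e:bottom} earns at most $p_0$. If it deviates to $\hat p$, the rivals charging at most $\hat p$ use up a length of at most $n-1+\Gamma$. The deviator therefore sells at least $d(\hat p)(1-\Gamma)\ge d(\hat p)-U$. Hence $\E U\ge d(\hat p)-p_0/\hat p$. By Proposition~\ref{p:eq}$(b)$, $p_0\to p^*$, so the right side has a positive limit.

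\emph{Parts $(b)$ and $(c)$: The market.} Fix an integer $m$ with $2\le m\le n/4$, and put $u_1=1-m/n$ and $u_2=1-(m-1)/n$. Let $g:[0,1]\to[\frac18,\frac12]$ be a continuous, strictly increasing function with $g(0)=\frac18$, to be chosen below. Each firm draws a uniform \emph{rank} $u\in[0,1]$ and charges $g(u)$. The queue has four consecutive segments. Within each, valuations are independent of position.
\begin{enumerate}[1.]
\item A mass $1/2$ with valuations uniform on $[\frac1{16},\frac18]$.
\item A mass $n-2m-3/2$ with valuations uniform on $[g(1),2g(1)]$.
\item A mass $m$ with valuations $g(w)$, where $w$ is uniform on $[u_1,u_2]$.
\item A mass $m+1$ with valuations uniform on $[g(1),2g(1)]$.
\end{enumerate}
Take $p^*=\alpha=1/16$. At these prices, the first segment never buys, the second and fourth always buy, and a buyer in the third compares $w$ with the lowest rank still in stock. Sales thus depend on the ranks but not on the choice of $g$.

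Let $N_1$ and $N_2$ count the ranks above $u_1$ and $u_2$. Always $1/2\le U\le m+1/2$. If $N_1\le m+1$, the units of rank at most $u_1$ suffice for the second and third segments, so $U=1/2$. In every case, the third segment buys at most $(2m+3/2-N_2)^+$ units, so
\[
U\ge\min\{m,\,N_2-m-1\}.
\]
The variable $N_2$ is binomial, with mean $m-1$ and variance at least $3(m-1)/4$. By the central limit theorem, $\Pr(N_2\ge m+1+\sqrt m)$ is bounded away from zero for large $m$. Hence $\E U\ge c_1\sqrt m$ for an absolute constant $c_1>0$.

\emph{The equilibrium.} A firm that is outranked by $R$ rivals, and tied with none, sells $\min\{1,(R+1-U)^+\}$. By (Q1), this is nonincreasing in its rank. Let $y(u)$ be its expected sales at rank $u$. The function $y$ is continuous by (Q3), and $y(0)=1$. A binomial distribution with an integer mean has that mean as a median \citep{kb}. So with probability at least $1/2$, at most $m$ rivals have ranks above $u_1$, and therefore $y(1)\ge1/4$.

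For $u<u'$, consider the event that one rival has a rank in $(u,u')$ and all others have ranks below $\min\{u',u_1\}$. It has positive probability. On this event $U=1/2$, and the firm sells $1$ at rank $u$ and $1/2$ at rank $u'$. Thus $y$ is strictly decreasing, and
\begin{equation}\label{e:slope}
y(u)-y(u')\ge\tfrac12(n-1)(u'-u)\,u_1^{\,n-2}\qquad\text{for }u_1\le u<u'.
\end{equation}

Now choose $g\coloneqq1/(8y)$, which has the required properties. Every price in $[g(0),g(1)]$ earns $1/8$, and lower prices earn less. For a firm charging $g(1)$, the residual demand $\rho$ is at most $1/2$ and consists of buyers with valuations uniform on $[g(1),2g(1)]$. A price $p>g(1)$ therefore earns $p\rho\,(2-p/g(1))^+\le g(1)\rho$. So the strategies form an equilibrium.

\emph{The choice of $m$.} Taking $m=\lfloor n/4\rfloor$ proves $(c)$. For $(b)$, take $m=\lfloor\frac14\ln n\rfloor$; it remains to check smoothness. For $u_1\le u<u'\le u_2$, the mass of valuations in $[g(u),g(u')]$ is $mn(u'-u)$, while $g(u')-g(u)\ge(y(u)-y(u'))/8$. By \eqref{e:slope} and $u_1^{\,n}\ge e^{-2m}$, the density of valuations on this range is at most $32me^{2m}\le8\sqrt n\ln n$. Elsewhere it is at most $8n$. The market is therefore $8$-smooth.
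\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cap}]
All implicit constants depend only on $c$, $\gamma$, and $\lambda$. Let $K$ be total capacity, and let $P(K)$ be inverse demand, with $P(K)=0$ for $K\ge D(0)$. Then $P$ has Lipschitz constant $1/(\gamma n)$, and $D(0)\le\lambda n$. Write $CS(p)\coloneqq\int_p^1D(v)\,dv$. In a price subgame, let $G$ be $CS(P(K))$ less expected equilibrium consumer surplus. Firms with zero capacity can be ignored.

\emph{Step 1: $G=O(\ln n)$ in every subgame.} Put $h=1/(\lambda n)$. If $K=0$, then $G=0$. If $0<K<D(0)$, the subgame fits Section~\ref{sec:model}, with $p^*=P(K)$, competitive output $K\le\lambda n$, and $\omega(h)\le1$. Proposition~\ref{p:eq}$(b)$ gives $K(p_0-p^*)\le\lambda/\gamma$. By Lemma~\ref{l:acc}, Proposition~\ref{p:all}, and \eqref{e:Delta},
\begin{equation}\label{e:G}
G\le M+\E\Delta=O(\ln n).
\end{equation}

Suppose that $K\ge D(0)$, and define $p_0$ as before. Then $p_0<1$, since otherwise all profits would be zero and a firm could gain by charging $1/2$. There are two cases.

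If $p_0>0$, Steps 2--4 of the proof of Proposition~\ref{p:eq} apply with $q_j^*=k_j$, because $D(p_0)>0$ and maximizers are unique at positive prices. They give $K-D(p_0)\le1$, so $p_0\le1/(\gamma n)$. They also give $\E B(z)=O(\ln n)$ at $z=p_0+h$. By (F1), sales at prices up to $z$ are at least $D(z)-B(z)$.

If $p_0=0$, some firm has best responses arbitrarily close or equal to zero, and so earns nothing. Choose $z\in(0,\min\{h,1\})$ at which no strategy has an atom. This firm would almost surely sell nothing at $z$, so its rivals almost surely offer at least $D(z)$ below $z$. By (F1), equilibrium sales at prices up to $z$ are at least $D(z)$.

In both cases $z=O(1/n)$, and all buyers except an expected mass $O(\ln n)$ are served at prices up to $z$. Hence $G\le zD(0)+O(\ln n)=O(\ln n)$.

\emph{Step 2: The capacity stage.} Take any feasible capacities $k_i^\circ$, with total $K^\circ$, whose best allocation yields welfare $W^\circ\ge0$. Then $cK^\circ\le D(0)\le\lambda n$, and for every $p\in[0,1]$,
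\begin{equation}\label{e:dual}
W^\circ\le CS(p)+pK^\circ-\sum_iI_i(k_i^\circ).
\end{equation}
Firm $i$ can build $k_i^\circ$ and then charge $P(K-k_i+k_i^\circ)\ge P(K)-1/(\gamma n)$. By (F2), it sells out whenever this price is positive, whatever its rivals charge. Summing these guarantees, total expected profit net of investment is at least
\[
K^\circ\,\E P(K)-\frac\lambda{c\gamma}-\sum_iI_i(k_i^\circ).
\]
Expected consumer surplus is $\E\,CS(P(K))-\E G$. Add the two and apply \eqref{e:dual} at $p=P(K)$. Expected welfare is then at least $W^\circ-\E G-\lambda/(c\gamma)$. Together with Step 1, this proves the first claim.

\emph{Step 3: Queues.} By the first claim, it suffices to consider large $n$. Each firm can stay out, so $c\,\E K$ is at most expected revenue. In particular, $\E K=O(n)$. Capacities are independent and lie in $[0,1]$, so $\Var K\le\E K=O(n)$. In each subgame, revenue plus consumer surplus is at most $CS(P(K))+KP(K)$, so expected revenue is at most $KP(K)+G$. Therefore
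\[
c\,\E K\le P(\E K)\,\E K+\frac{\E\big[K\,|K-\E K|\big]}{\gamma n}+O(\ln n)\le P(\E K)\,\E K+O(\sqrt n),
\]
where the last step uses the Cauchy--Schwarz inequality. For large $n$, this forces $\E K\le D(c/2)$. Since $D(c/4)-D(c/2)\ge\gamma cn/4$, Chebyshev's inequality gives $\Pr(K>D(c/4))=O(1/n)$. By Step 1, these subgames contribute $O(1)$ to $\E G$.

Every other subgame with $K>0$ has margin $c/4$, and its excess supply has Lipschitz constant $\lambda n$. By the first inequality in \eqref{e:G}, Lemma~\ref{l:acc}, and Proposition~\ref{p:queue}, such a subgame has $G\le\lambda/\gamma+11+3\,\E U$. This is $O(\sqrt{\ln n})$ for a queue and $O(1)$ for a descending queue. Step 2 completes the proof.
\end{proof}

\end{document}
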